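# The exact separation threshold for adaptive confidence bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann and Nickl showed that honest confidence bands for a density can adapt to two Hölder balls, of smoothness $s>r$, exactly when a sup-norm neighbourhood of the smoother ball of order $(\log n/n)^{r/(2r+1)}$ is removed. For classical Hölder balls we find the exact constant, for all $s>r>0$, and show that the attainable coverage jumps from 0 to 1 there. We also find the exact constant for testing the smoother ball. It is strictly smaller, so the equivalence between adaptive bands and consistent tests fails at the level of constants. Between the two thresholds we determine the optimal exponent of the expected width.

## 1. Setting and previous results

Let $X_1,\dots,X_n$ be i.i.d. with density $f$ on $[0,1]$. For $t>0$ and $k=\lceil t\rceil-1$, put
$$[f]_t=\sup_{x\ne y}\frac{|f^{(k)}(x)-f^{(k)}(y)|}{|x-y|^{t-k}},\qquad r_n(t)=\Big(\frac{\log n}{n}\Big)^{t/(2t+1)}.$$
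Let $|f|_r=[f]_r$ for non-integer $r$. For integer $r$, let $|f|_r$ be the Zygmund seminorm
$$\sup_{x,\,u>0}\ |f^{(r-1)}(x+u)+f^{(r-1)}(x-u)-2f^{(r-1)}(x)|/u.$$
Fix $s>r>0$ and $B,L>0$, and define
$$\mathcal G=\{\text{densities }g:[g]_s\le B\},\qquad \mathcal F=\{\text{densities }f:|f|_r\le L\},$$
$$\mathcal A_n=\{f\in\mathcal F:\inf_{g\in\mathcal G}\|f-g\|_\infty\ge\rho_n\}.$$
We assume that the balls are nested, in the following sense:

**(N)** Either $L>\sup_{g\in\mathcal G}|g|_r$, or $s\le1$ and $L\ge B$.

Write $|C_n|$ for the maximal width of a band $C_n$. As in [HN], the band is *honest* at level $\alpha$ if
$$\liminf_n\inf_{f\in\mathcal G\cup\mathcal A_n}P_f(f\in C_n)\ge1-\alpha,$$
and *adaptive* if
$$\sup_{\mathcal G}\mathbb E_f|C_n|=O(r_n(s)),\qquad \sup_{\mathcal A_n}\mathbb E_f|C_n|=O(r_n(r)).$$

**Known results.** Hoffmann and Nickl [HN, Theorem 2] proved that $\liminf\rho_n/r_n(r)>0$ is necessary for an honest adaptive band with $\alpha<1/2$. They proved that a large multiple of $r_n(r)$ is sufficient, and identified $r_n(r)$ as the minimax rate for testing $\mathcal G$ against $\mathcal A_n$.

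Later work treats regression [MM], $L^p$ confidence sets [BN, C1, AL] and tests of smoothness [C2]. These papers determine separation rates, but not exact constants. A different line of work replaces separation by self-similarity [GN, Bu, CCK, A].

Exact sup-norm constants are known for estimation [K, D, KN], for testing a simple null [LT], and for certain qualitative nulls [DS]. To my knowledge, the exact constant was not known either for the Hoffmann–Nickl problem or for sup-norm testing of a Hölder ball.

Exact constants depend on the norm. We use the classical seminorms, as in [KN], whereas [HN] use wavelet norms. The function spaces agree, except that at integer $s$ our smaller space is Lipschitz rather than Zygmund. We do not compute the constants for wavelet balls.

## 2. Results

Let $M=\max_{g\in\mathcal G}\|g\|_\infty$, and define the optimal recovery constant
$$\omega=\inf\Big\{\int_{\mathbb R}\psi^2:\ \psi(0)\ge1,\ |\psi|_r\le1\Big\}.$$
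Let $\omega_+$ be the same infimum for functions on $[0,\infty)$. For $r<1$ the minimiser is $(1-|t|^r)_+$, so
$$\omega=2\omega_+=\frac{4r^2}{(r+1)(2r+1)}.$$

From now on $\rho=\rho_n=c\,r_n(r)$ with $c>0$ fixed. Put
$$\kappa=\frac{(2r+1)\,\omega}{2ML^{1/r}}\;c^{2+1/r},\qquad N=n^{1/(2r+1)},\qquad \theta_1=\frac{s-r}{2s+1},$$
and define:

| | $s\ge1$ | $s<1$ |
|---|---|---|
| $\kappa_{\rm test}$ | $1$ | $1-r/4$ |
| $\kappa_{\rm band}$ | $\max\{1+\theta_1,\ \theta_1\omega/\omega_+\}$ | $\max\{1-r/4+\theta_1/2,\ 1-r+\theta_1\}$ |
| $\theta^*$ | $\min\{\kappa-1,\ \kappa\omega_+/\omega\}$ | $\min\{2\kappa-2+r/2,\ \kappa-1+r\}$ |

The exponent $\theta^*$ is strictly increasing in $\kappa$. It equals $0$ at $\kappa_{\rm test}$ and $\theta_1$ at $\kappa_{\rm band}$. In particular, $\kappa_{\rm test}<\kappa_{\rm band}$.

**Theorem 1.** Let $s>r>0$ and assume (N).

**(a)** If $\kappa>\kappa_{\rm band}$, there is an adaptive band whose coverage tends to 1 uniformly on $\mathcal G\cup\mathcal A_n$.

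**(b)** If $\kappa<\kappa_{\rm band}$, every band with $\sup_{\mathcal G}\mathbb E_g|C_n|=O(r_n(s))$ satisfies $\inf_{\mathcal A_n}P_f(f\in C_n)\to0$.

**(c)** Uniformly consistent tests of $\mathcal G$ against $\mathcal A_n$ exist if $\kappa>\kappa_{\rm test}$, and do not exist if $\kappa<\kappa_{\rm test}$.

**(d)** Let $\kappa\le\kappa_{\rm band}$, $\bar\theta=\max(\theta^*,0)$ and $\eta>0$. Some band with coverage tending to 1 uniformly on $\mathcal G\cup\mathcal A_n$ satisfies
$$|C_n|=O(r_n(r)),\qquad \sup_{\mathcal G}\mathbb E_g|C_n|=O\big(r_n(r)N^{-\bar\theta+\eta}\big).$$
Every band that is honest at some level $\alpha<1$ satisfies, for large $n$,
$$\sup_{\mathcal G}\mathbb E_g|C_n|\ge r_n(r)N^{-\bar\theta-\eta}.$$

Thus, for every $\alpha\in(0,1)$, the critical separation for honest adaptive bands is
$$\boxed{\ \rho_n^*=\Big(\frac{2ML^{1/r}\kappa_{\rm band}}{(2r+1)\,\omega}\cdot\frac{\log n}{n}\Big)^{r/(2r+1)}\ }$$
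The lower bounds also hold along subsequences. By monotonicity, for an arbitrary sequence $\rho_n$, such bands therefore exist if $\liminf\rho_n/\rho_n^*>1$ and do not exist if $\liminf\rho_n/\rho_n^*<1$. We do not decide the case of equality.

**Example.** Take $r=1/2$, $s=1$ and $B=L=2$, so that $M=2$ and $\kappa=c^4/24$. The testing threshold is $c=24^{1/4}$ and the band threshold is $c=28^{1/4}$. Between them the optimal expected width on $\mathcal G$ is $n^{1/4-c^4/48+o(1)}$. Its exponent moves continuously from $-1/4$ to $-1/3$.

The change in the formulas at $s=1$ comes from the geometry of $\mathcal G$. Adding a narrow bump of height $\rho$ to $g\in\mathcal G$ need not create distance $\rho$ from $\mathcal G$, because another member of $\mathcal G$ may absorb part of the bump. Lemmas 5 and 6 describe when this can be prevented.

We deduce the theorem from two propositions.

**Proposition 2.** If $0\le\theta\le\theta_1$ and $\theta<\theta^*$, there are tests whose rejection probability is $o(N^{-\theta})$ uniformly on $\mathcal G$ and tends to 1 uniformly on $\mathcal A_n$.

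**Proposition 3.** Let $0\le\theta<1$ and $\theta>\theta^*$. The following hold along any subsequence.

1. If events $A_n$ satisfy $\sup_{\mathcal G}P_g(A_n)=o(N^{-\theta})$, then $\inf_{\mathcal A_n}P_f(A_n)\to0$.
2. If $\sup_{\mathcal G}P_g(|C_n|\ge\rho/\log n)=o(N^{-\theta})$, then $\inf_{\mathcal A_n}P_f(f\in C_n)\to0$.

## 3. Preliminaries and proof of Theorem 1

The letter $C$ denotes constants that may change from line to line. The definition of $\kappa$ says that
$$\frac{n\,\omega\rho^2(\rho/L)^{1/r}}{2M}=\kappa\log N. \tag{1}$$
Also $\rho=N^{-r+o(1)}$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,1/2]$ and to 0 on $[1,\infty)$.

We use two standard facts.

**(F)** On a compact interval, consider functions bounded in a Hölder or Zygmund seminorm of order $t$, and in $L^1$ of a fixed subinterval. They are bounded in $C^{t'}$ for every $t'<t$, hence relatively compact in sup-norm. The seminorms are lower semicontinuous.

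In particular, $\mathcal G$ is compact. Since $s>r$, the seminorm $|g|_r$ on an interval of length $\ell$ tends to 0 with $\ell$, uniformly over $g\in\mathcal G$.

**(W)** The linear wavelet estimator $\hat f_j$, based on wavelets of regularity above $s$, has sup-norm bias $O(2^{-js})$ on $\mathcal G$ and $O(2^{-jr})$ on $\mathcal F$. Uniformly on $\mathcal F$, for $C\sqrt{2^jj/n}\le t\le1$,
$$P_f(\|\hat f_j-\mathbb E\hat f_j\|_\infty\ge t)\le C\exp\{-nt^2/(C2^j)\}.$$
This inequality is due to Giné and Nickl; see [HN, Proposition 5].

**Proof of Theorem 1.** For $t\in\{r,s\}$, take $2^j\asymp(n/\log n)^{1/(2t+1)}$. By (W), the band $\hat f_j\pm Cr_n(t)$ has coverage tending to 1 uniformly on the corresponding ball. Report the band for $r$ if the test of Proposition 2 rejects, and the band for $s$ otherwise. Coverage tends to 1 uniformly on $\mathcal G\cup\mathcal A_n$, and the expected width on $\mathcal G$ is
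$$O\big(r_n(s)+r_n(r)N^{-\theta}\big).$$
Moreover,
$$N^{-\theta_1}\le r_n(s)/r_n(r)=N^{-\theta_1+o(1)}.$$
Taking $\theta=\theta_1$ proves (a). Taking $\theta$ just below $\theta^*$ proves the upper bound in (d) when $\theta^*>0$. When $\theta^*\le0$, always report the band for $r$.

For (b) and the lower bound in (d), apply Markov's inequality and Proposition 3(2), with $\theta$ slightly above $\max(\theta^*,0)$. Part (c) is the case $\theta=0$ of the two propositions. ∎

The first two parts of the next lemma are the optimal recovery device of [D, LT].

**Lemma 4.** We have $\omega,\omega_+>0$. For every $\varepsilon\in(0,1)$:

1. There are $A$ and a continuous $\psi$ on $[-A,A]$ such that $\|\psi\|_2^2\ge(1-\varepsilon)\omega$, and $\int\psi\varphi\ge\|\psi\|_2^2$ whenever $\varphi(0)\ge1$ and $|\varphi|_r\le1$ on $[-A,A]$.
2. There is a compactly supported $\psi$ with $\psi(0)=1$, $|\psi|_r\le1$, $\int\psi=0$ and $\|\psi\|_2^2\le(1+\varepsilon)\omega$.

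Both statements also hold on the half-line, with $\omega_+$ in place of $\omega$. Finally, some $g_*\in\mathcal G$ has $g_*(0)=M$.

*Proof.* Positivity follows from (F).

For (1), let $\psi$ be the element of least $L^2$ norm in the convex set of such $\varphi$. It exists by (F), and the projection inequality gives $\int\psi\varphi\ge\|\psi\|_2^2$. As $A\to\infty$, (F), a diagonal argument and Fatou's lemma give $\liminf\|\psi\|_2^2\ge\omega$.

For (2), take a near-minimiser $\varphi$. By (F) on unit intervals, its derivatives up to order $\lceil r\rceil-1$ are bounded. Put $\chi_A(t)=\chi(|t|/A)$ and $a_A=\int\varphi\chi_A/\int\chi_A$. Since $A^{-1/2}\chi_A\to0$ weakly in $L^2$, we have $a_A=o(A^{-1/2})$.

Thus $(\varphi-a_A)\chi_A$ has integral zero and converges to $\varphi$ in $L^2$ and at 0. By Leibniz' rule its seminorm is at most $1+o(1)$. Divide by its value at 0 and dilate by a factor $1+o(1)$. The half-line proofs are identical.

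Finally, let $g\in\mathcal G$ have $g(x_0)=M$. For some endpoint $y\ne x_0$ of $[0,1]$, the mean of $g$ between $x_0$ and $y$ is at most 1. Add a nonnegative constant to $t\mapsto g(x_0+t(y-x_0))$ to make it a density. This density belongs to $\mathcal G$ and is at least $M$ at 0. ∎

## 4. The geometry of the smaller ball

### 4.1 Below smoothness one

For $s<1$ and $g\in\mathcal G$, define the slack in the Hölder constraint by
$$\Delta(x,y)=B|x-y|^s-|g(x)-g(y)|\ge0,$$
and put $w_t(x)=\operatorname{Leb}\{y:\Delta(x,y)\le t\}$. Few constraints can be nearly active at once.

**Lemma 5.** Uniformly over $g\in\mathcal G$ and $0<t<1/2$,
$$\int_0^1w_t^2\le Ct\log^3(1/t).$$

*Proof.* We use only $[g]_s\le B$. By sign change and reflection, it suffices to treat the fibres of
$$R=\{(x,y):y<x,\ g(x)-g(y)\ge B(x-y)^s-t\}.$$
If $(x,y),(x',y')\in R$ and $y\le y'\le x\le x'$, then
$$\begin{aligned}2t&\ge B\{(x-y)^s+(x'-y')^s-(x-y')^s-(x'-y)^s\}\\&\ge Bs(1-s)(x'-x)(y'-y).\end{aligned}\tag{2}$$
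The first inequality uses the Hölder bounds for $(x,y')$ and $(x',y)$. The second follows by integrating the mixed derivative of $(x-y)^s$. Put $C_0=2/(Bs(1-s))$.

Consider a dyadic interval of length $2\ell$. For $x$ in its right half, let $F_x$ be the set of $y$ in its left half with $(x,y)\in R$, and put $v_\ell(x)=|F_x|$. Set $v_\ell=0$ on left halves.

Let $0<\lambda\le\ell$. Suppose that $x,x'$ lie in the same right half, both have $v_\ell\ge\lambda$, and $x'-x\ge2C_0t/\lambda$. By (2),
$$\sup F_{x'}\le\inf F_x+\lambda/2\le\sup F_x-\lambda/2.$$
Hence a $(2C_0t/\lambda)$-separated set of such points has at most $3\ell/\lambda$ elements. Covering by neighbourhoods of a maximal separated set, and summing over the $1/(2\ell)$ intervals, gives
$$|\{v_\ell\ge\lambda\}|\le6C_0t/\lambda^2.$$
It follows that $\|v_\ell\|_2^2\le Ct\log(1/t)$.

The full fibre has measure $\sum_\ell v_\ell(x)$, summed over dyadic $\ell$. Scales $\ell<t$ contribute at most $2t$. Apply Minkowski's inequality to the remaining $O(\log(1/t))$ scales. ∎

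### 4.2 Smoothness at least one

For $s\ge1$, some nearly maximal density can hardly be raised at any point of an entire interval.

**Lemma 6.** Let $s\ge1$ and $\eta>0$. There are $g_0\in\mathcal G$ and a nondegenerate compact interval $I\subset(0,1)$ such that, for all $x\in I$ and $g\in\mathcal G$,
$$g_0(x)\ge M-\eta,\qquad g(x)-g_0(x)\le\eta\|g-g_0\|_\infty.$$

*Proof.* We choose $g_0$ to maximise a functional close to evaluation at a point $z$. We then show that the evaluation point can be moved.

Write $s=m+\sigma$, with $m\ge1$ an integer and $0\le\sigma<1$. Put
$$\mathcal B=\{g:[g]_s\le B\},\qquad Du=(-1)^mu^{(m)},\qquad k_x(t)=\frac{(t-x)^{m-1}}{(m-1)!}1_{\{t>x\}}.$$
Thus $k_x^{(m)}=\delta_x$ as distributions. For measures, $\|\cdot\|$ denotes total variation.

Let $z>0$ be small. Constants in this proof do not depend on $z$. Define
$$T(x)=z-(x-z)/z,\qquad \phi^*(y)=z\,\phi(z+z(z-y)).$$
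A change of variables gives
$$\int\phi^*F=\int\phi\,(F\circ T),\qquad \|(\phi^*)^{(m)}\|=z^m\|\phi^{(m)}\|. \tag{3}$$
Set
$$S_0(y)=k_z(y)-\chi((z-y)/z)\,k_z^*(y),\qquad \nu=S_0^{(m)}.$$
The measure $\nu$ is supported in $[0,z]$. By scaling, $\|\nu-\delta_z\|\le Cz^m\le Cz$.

*Step 1: choice of $g_0$.* For $a\in[1/2,1]$, let
$$\mathcal K_a=\Big\{g\in\mathcal B:g\ge0,\ \int_{2z}^1g=a\Big\}.$$
These sets are convex and compact. Their members are uniformly bounded and uniformly Lipschitz, by (F) and $s\ge1$. By scaling down or adding a constant, any member of $\mathcal K_a$ can be moved into $\mathcal K_{a'}$ at sup-norm cost $C|a-a'|$. Consequently, the nonempty convex sets $\mathcal M_a$ of maximisers of $\nu$ on $\mathcal K_a$ have a closed graph.

We have $\int_0^1g<1$ on $\mathcal M_{1/2}$ for small $z$, and $\int_0^1g\ge1$ on $\mathcal M_1$. Consider the set of $a$ for which some maximiser has mass at most 1, and the set for which some maximiser has mass at least 1. These sets are closed, nonempty and cover $[1/2,1]$, so they intersect. Convexity gives $a$ and $g_0\in\mathcal M_a\cap\mathcal G$.

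Here $a=1-O(z)$. Moving $g_*$ into $\mathcal K_a$ and comparing values of $\nu$ gives
$$g_0\ge M-Cz>0\quad\text{on }[0,2z]. \tag{4}$$

*Step 2: multipliers.* A positive constant belongs to $\mathcal K_a$, so Slater's condition holds for the constraint $g\ge0$ in $C[0,1]$. Hence there is a finite measure $\pi\ge0$, supported on $\{g_0=0\}$, such that $g_0$ maximises $\nu+\pi$ on $\{g\in\mathcal B:\int_{2z}^1g=a\}$.

Define $p>0$ by requiring that
$$\mu=\nu+\pi-p\,1_{[2z,1]}\,dx$$
annihilate constants. Then $g_0$ maximises $\mu$ on all of $\mathcal B$. Since $0\le\mu(g_0)=\nu(g_0)-pa$, we have $p\le C$.

The set $\mathcal B$ is invariant under addition of polynomials of degree less than $s$, so $\mu$ annihilates them. Taylor's formula at 1 gives
$$\mu(u)=\int_0^1S\,Du,\qquad S(t)=\int k_x(t)\,d\mu(x).$$
By (4), $S=S_0$ on $[0,2z]$. In particular,
$$S=-k_z^*<0\ \text{ on }U^-=(z/2,z),\qquad S=k_z>0\ \text{ on }U^+=(z,z+z^2/2).$$

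*Step 3: nearby functionals are also maximised at $g_0$.* We claim that there is $\ell\in(0,z^2/2)$ such that
$$\int(S-\phi+\phi^*)\,D(g-g_0)\le0 \tag{5}$$
whenever $g\in\mathcal B$ and $0\le\phi\le k_z1_{(z,z+\ell)}$.

If $\sigma=0$, then $Dg$ ranges over all measurable functions bounded by $B$. Hence $Dg_0=B\operatorname{sign}S$ almost everywhere on $\{S\ne0\}$, and $S\,D(g-g_0)\le0$ almost everywhere. The function $S-\phi+\phi^*$ is a pointwise nonnegative multiple of $S$, which proves (5).

Now let $\sigma>0$. Then $\int S=0$, and $V_0=Dg_0$ maximises $\int SV$ subject to $[V]_\sigma\le B$. Kantorovich–Rubinstein duality for the metric $|x-y|^\sigma$ gives a measure $\gamma\ge0$ with marginals $S^+dx$ and $S^-dy$, concentrated on
$$\Gamma=\{(x,y):x,y\ne z,\ S(x)>0>S(y),\ V_0(x)-V_0(y)=B|x-y|^\sigma\}.$$
Any two pairs in $\Gamma$ satisfy
$$|x-y|^\sigma+|x'-y'|^\sigma\le|x-y'|^\sigma+|x'-y|^\sigma. \tag{6}$$
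We identify $\gamma$ near $z$ by the no-crossing argument for concave costs [Mc].

First, $\Gamma$ meets $U^+\times U^-$. Otherwise, take pairs $(x,y),(x',y')\in\Gamma$ with $x\downarrow z$ and $y'\uparrow z$. Their partners $y,x'$ stay away from $z$. A subsequential limit of (6) gives
$$|z-y|^\sigma+|x'-z|^\sigma\le|x'-y|^\sigma,$$
contradicting strict subadditivity.

Take any $(x_0,y_0)\in\Gamma\cap(U^+\times U^-)$. If $(x,y)\in\Gamma$ and $z<x<x_0$, then $y\in[y_0,z)$, because:

- $y<y_0$ violates (6) by strict concavity;
- $y>x_0$ violates (6) term by term;
- $y\in[z,x_0]$ is excluded by the definition of $\Gamma$.

Symmetrically, $y_0<y<z$ forces $x\in(z,x_0]$. Therefore $\int_z^{x_0}k_z=\int_{y_0}^zk_z^*$, which says that $y_0=T(x_0)$.

Fix one such pair and put $\ell=x_0-z$. Every pair in $\Gamma$ with $z<x<z+\ell$ also lies in $U^+\times U^-$, so it satisfies $y=T(x)$.

For $u=g-g_0$ we have $Du(x)-Du(y)\le0$ on $\Gamma$. Integrate this against the nonnegative measure $(1-\phi(x)/S(x))\,d\gamma$ and use (3). This gives (5).

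*Step 4: conclusion.* For $z<x<z+\ell/4$, take
$$\phi(t)=(k_z(t)-k_x(t))\,\chi((t-z)/\ell).$$
Then $\phi^{(m)}=\delta_z-\delta_x+\xi_x$, where $\|\xi_x\|\to0$ as $x\downarrow z$. Indeed, where the cutoff varies, $k_z-k_x$ is a polynomial whose coefficients tend to zero. Choose a nondegenerate compact interval $I\subset(z,z+\ell/4)$ on which $\|\xi_x\|\le z$.

Let $g\in\mathcal G$, $u=g-g_0$ and $x\in I$. Both $\phi$ and $\phi^*$ have compact support in $(0,1)$. Integrating by parts in (5) and using (3) gives
$$\mu(u)-u(z)+u(x)\le Cz\|u\|_\infty.$$
Also $\pi(u)\ge0$ and $|\int_{2z}^1u|=|\int_0^{2z}u|\le2z\|u\|_\infty$. Thus $\mu(u)\ge u(z)-Cz\|u\|_\infty$, and so $u(x)\le Cz\|u\|_\infty$. Together with (4), this proves the lemma for small $z$. ∎

## 5. Proof of Proposition 2

### 5.1 A pilot estimate

Use $\lceil n/\log n\rceil$ observations to form $\hat f_j$, with $2^j\asymp n^{1/(2t+1)}$ for a fixed $t\in(r,s)$. Let $g$ be the nearest point to it in a finite $\rho/(4\log n)$-net contained in $\mathcal G$. By (W), uniformly over $f\in\mathcal G$, we have
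$$\|f-g\|_\infty\le\rho/\log n \tag{7}$$
except with probability smaller than every power of $1/n$.

Condition on $g$, and use the remaining $n'\sim n$ observations. Under the null we may assume (7). All bounds below are uniform in $g\in\mathcal G$.

Fix a small $\varepsilon>0$ and put
$$h=f-g,\quad \rho'=(1-\varepsilon)\rho,\quad \tau=(1-2\varepsilon)\rho,\quad b=\Big(\frac{\rho'}{(1+\varepsilon)L}\Big)^{1/r}=N^{-1+o(1)}.$$
For large $n$, the function $t\mapsto h(x+bt)/\rho'$ has seminorm $|\cdot|_r\le1$ on intervals of any fixed length in its domain.

Let $\mathcal X$ be a regular grid of $[0,1]$ with mesh $\zeta\sim b/\log n$. Under the alternative, $\|h\|_\infty\ge\rho$. Applying (F) to $h(x+b\,\cdot)/\|h\|_\infty$ then gives
$$\sup_{|x-x'|\le\zeta}|h(x)-h(x')|=o(\|h\|_\infty). \tag{8}$$

For a kernel $K$ with $\|K\|_\infty=O(1/b)$ and $\|K\|_1=O(1)$, put
$$Z(K)=\frac1{n'}\sum_iK(X_i)-\int Kg.$$
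Its mean is $\int Kh$ and its variance is $O(1/(nb))=o(\rho^2)$. Thus, uniformly over $f\in\mathcal F$,
$$P_f\Big(\Big|Z(K)-\int Kh\Big|\ge\varepsilon\rho\Big)\to0. \tag{9}$$

Under the null, $f\le M$ and $\int Kh=o(\rho)$. Given any $\kappa'<\kappa$, take $\varepsilon$ small enough. For fixed $j,v>0$ and large $n$, Bernstein's inequality and (1) give
$$\|K\|_2^2\le\frac{v}{b\omega}\quad\Longrightarrow\quad P_f(|Z(K)|>j\tau)\le N^{-j^2\kappa'/v}. \tag{10}$$

### 5.2 The case $s\ge1$

Take $\psi$ from Lemma 4(1), extended by zero, and let
$$K_x(y)=\frac{\psi((y-x)/b)}{b\|\psi\|_2^2}.$$
Within $Ab$ of an endpoint, use the half-line kernel pointing inwards. Reject if $\max_{x\in\mathcal X}|Z(K_x)|>\tau$.

There are $N^{1+o(1)}$ interior grid points and $N^{o(1)}$ boundary ones. By (10), the size is at most
$$N^{1-(1-\varepsilon)\kappa'+o(1)}+N^{-(1-\varepsilon)\kappa'\omega_+/\omega+o(1)}.$$
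This is $o(N^{-\theta})$ for $\kappa'$ close to $\kappa$ and $\varepsilon$ small.

Under the alternative, (8) gives a grid point with $|h(x)|\ge\rho'$. Lemma 4(1) gives $|\int K_xh|\ge\rho'$, so the power tends to 1 by (9).

### 5.3 The case $s<1$

Let $\psi(t)=(1-|t|^r)_+$ and use the reflected kernels
$$K_x(y)=\frac1{b\omega}\sum_{y'\in\{y,-y,2-y\}}\psi((y'-x)/b),\qquad Z_x=Z(K_x).$$
These kernels are nonnegative. Call $x$ interior if $b\le x\le1-b$. Then $\|K_x\|_2^2=1/(b\omega)$ at interior points, and it is at most twice this elsewhere.

Even reflection preserves the Hölder bound on $h$, and $\int|t|^r\psi=\int\psi-\omega$. With $a=\int\psi/\omega\ge1$, it follows that, for either sign,
$$\pm\mathbb EZ_x\ge\rho'+a(\pm h(x)-\rho'). \tag{11}$$

Define $\Delta$ from the pilot $g$, and put
$$w=w_{4\rho},\qquad \mathcal R=\{(x,y)\in\mathcal X^2:\Delta(x,y)\le3\rho\}.$$
Moving an argument by $\zeta$ changes $\Delta$ by at most $2B\zeta^s=o(\rho)$. Lemma 5 with $t=5\rho$, together with Cauchy–Schwarz, therefore gives
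$$\sum_{\mathcal X}w^2\le N^{1-r+o(1)},\quad \sum_{\mathcal X}w\le N^{1-r/2+o(1)},\quad |\mathcal R|\le N^{2-r/2+o(1)}. \tag{12}$$

Reject if at least one of the following occurs:

- **T1:** $\max_{\mathcal X}|Z_x|>2\tau$.
- **T2:** $Z_x-Z_y>2\tau$ for some $(x,y)\in\mathcal R$.
- **T3:** $\sum_{\mathcal X}w(x)1\{|Z_x|>\tau\}\ge\varepsilon/(14M)$.

**Size.** We omit factors $N^{o(1)}$. By (10), T1 has probability at most $N^{1-2\kappa'}$.

For T2, use $\|K_x-K_y\|_2^2\le\|K_x\|_2^2+\|K_y\|_2^2$. Pairs with zero, one and two boundary points contribute at most
$$N^{2-r/2-2\kappa'}+N^{1-4\kappa'/3}+N^{-\kappa'}.$$

For T3, the probability that any boundary point contributes is at most $N^{-\kappa'/2}$. We bound the second moment of the interior sum. If $|x-y|\le2b$, the joint exceedance probability is at most $N^{-\kappa'}$, and each $x$ has $N^{o(1)}$ such neighbours. Otherwise the kernels have disjoint supports, and (10) applied to $K_x\pm K_y$ bounds it by $2N^{-2\kappa'}$. By (12) and Markov's inequality, T3 has probability at most
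$$N^{-\kappa'/2}+N^{1-r-\kappa'}+N^{2-r-2\kappa'}.$$

Since $\theta<\theta^*$, we can choose
$$\kappa'>\max\{1-r/4+\theta/2,\ 1-r+\theta\}.$$
Also $\theta\le\theta_1<1-r$. Hence $\kappa'/2>\theta$ and
$$4\kappa'/3-1>(1-r+2\theta)/3>\theta.$$
Every exponent above is therefore strictly less than $-\theta$.

**Power.** Let $f\in\mathcal A_n$. If $\|h\|_\infty\ge2\rho$, then T1 occurs with probability tending to 1, by (8), (9) and (11). So assume $\|h\|_\infty<2\rho$.

With $\rho_1=(1-\varepsilon/3)\rho$, define the McShane envelopes
$$\underline f(y)=\max\Big\{0,\ \sup_x\big(f(x)-\rho_1-B|x-y|^s\big)\Big\},$$
$$\overline f(y)=\inf_x\big(f(x)+\rho_1+B|x-y|^s\big).$$
Both have $[\cdot]_s\le B$. Also $\underline f\ge(f-\rho_1)_+$ and $0\le\overline f\le f+\rho_1$.

If $\underline f\le\overline f$ and $\int\underline f\le1\le\int\overline f$, some convex combination of the envelopes lies in $\mathcal G$ within $\rho_1$ of $f$. This contradicts $f\in\mathcal A_n$, so one of two cases holds.

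*Case 1: $\underline f>\overline f$ somewhere.* The triangle inequality for $|x-y|^s$ gives points with $f(x)-f(y)>2\rho_1+B|x-y|^s$. Thus
$$h(x)-h(y)>2\rho_1+\Delta(x,y).$$
In particular, $\Delta(x,y)<4\rho-2\rho_1$. Rounding to the grid gives a pair in $\mathcal R$ with $h(x)-h(y)\ge2\rho'$. By (11), $\mathbb E(Z_x-Z_y)\ge2\rho'$. So T2 occurs with probability tending to 1.

*Case 2: $u=\underline f-g$ or $u=g-\overline f$ has positive integral.* In either case,
$$u(y)\le\max\Big\{-g(y),\ \sup_x\big(|h(x)|-\rho_1-\Delta(x,y)\big)\Big\}\le2\rho.$$
Put
$$\mathcal E=\{x\in\mathcal X:|h(x)|\ge\rho'\},\qquad Y=\bigcup_{x\in\mathcal E}\{y:\Delta(x,y)\le4\rho\}.$$

For $y\notin Y$, each term in the supremum is at most $-\varepsilon\rho/3$. This is immediate if $|h(x)|\le(1-2\varepsilon/3)\rho$. Otherwise the grid point nearest to $x$ belongs to $\mathcal E$, and so $\Delta(x,y)>3\rho$. Hence, off $Y$,
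$$u\le-\min(g,\varepsilon\rho/3)\le-\frac{\varepsilon\rho}{3M}\,g.$$
Integration gives
$$0<\int u\le2\rho|Y|-\frac{\varepsilon\rho}{3M}(1-M|Y|).$$
It follows that $\sum_{\mathcal E}w\ge|Y|\ge\varepsilon/(7M)$.

By (9) and (11), $P_f(|Z_x|\le\tau)\to0$ uniformly over $x\in\mathcal E$. By Markov's inequality, with probability tending to 1 the points with $|Z_x|>\tau$ carry at least half the weight of $\mathcal E$. Then T3 occurs. ∎

## 6. Proof of Proposition 3

### 6.1 Four families of alternatives

Fix a small $\varepsilon>0$ and take $\psi$ from Lemma 4(2). Define
$$\bar\rho=(1+\varepsilon)\rho,\qquad b=\Big(\frac{\bar\rho}{(1-\varepsilon)L}\Big)^{1/r},\qquad h_x=\bar\rho\,\psi((\cdot-x)/b).$$
Each bump $h_x$ has integral zero and $|h_x|_r\le(1-\varepsilon)L$.

Since $\theta>\theta^*$, one of the four cases below applies. In each case we construct $g_0\in\mathcal G$, possibly depending on $n$, and a finite family $\mathcal H$ of perturbations. Distinct bumps will have disjoint supports, on which $g_0\ge M-\varepsilon$. For large $n$ we will have
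$$g_0+th\in\mathcal A_n\qquad(h\in\mathcal H,\ 1\le t\le1+\varepsilon/2). \tag{13}$$
We check separation first, and membership in $\mathcal F$ afterwards.

**(A) $s\ge1$ and $\kappa-1<\theta$.** Take $g_0$ and $I$ from Lemma 6. Let $\mathcal H$ consist of $N^{1+o(1)}$ disjoint bumps supported in $I$. For $g\in\mathcal G$, the distance $d=\|g_0+th-g\|_\infty$ satisfies
$$d\ge t\bar\rho-\eta(d+t\bar\rho\|\psi\|_\infty).$$
Thus $d\ge\rho$ if $\eta\le\varepsilon$ is small enough.

**(B) $s\ge1$ and $\kappa\omega_+/\omega<\theta$.** If $r<1$, then $\kappa<2\theta<1+\theta$ and (A) applies. So assume $r\ge1$.

Take $g_0=g_*$, and let $\mathcal H$ contain a single bump at 0, built from the half-line version of $\psi$. Separation holds because $(g_0+th)(0)\ge M+\rho$.

**(C) $s<1$ and $\kappa-1+r<\theta$.** Fix a small $z>0$, and let $I=[z,z+\ell]$ with $\ell=\rho/\log n$. Set
$$g_0(y)=\big(m_0-B\operatorname{dist}(y,I)^s\big)_+,$$
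where $m_0$ makes the integral 1. Then $g_0\in\mathcal G$.

Suppose that $g\in\mathcal G$ has $g(x)=m_0+v$ at some $x\in I$, with $v>0$. Integrate $g(y)\ge m_0+v-B|x-y|^s$ over $\{g_0>0\}$, a set of measure at least $1/M$. This gives
$$1\ge1+\frac vM-B\int_0^1\big(|x-y|^s-\operatorname{dist}(y,I)^s\big)\,dy\ge1+\frac vM-C\ell.$$
Hence $g\le g_0+o(\rho)$ on $I$, uniformly over $\mathcal G$.

The same argument with $I=\{0\}$ and $g=g_*$ shows that $m_0=M$ in that case. Comparing the two normalisations gives $m_0\ge M-B(z+\ell)^s\ge M-\varepsilon$.

Let $\mathcal H$ consist of $N^{1-r+o(1)}$ disjoint bumps supported in $I$. Their separation from $\mathcal G$ is at least $\bar\rho-o(\rho)\ge\rho$.

**(D) $s<1$ and $2\kappa-2+r/2<\theta$.** The function $U(t)=\frac B2\operatorname{sign}(t)|2t|^s$ satisfies $[U]_s\le B$, by concavity. Fix small $\eta,z>0$ and put $g_1=(1-\eta)g_*+\eta$. Choose $R>1$ so large that
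$$1+(1-\eta)v^s\le(v-1)^s\qquad\text{for all }v\ge R.$$
For a small fixed $\ell$, prescribe the values $g_1(z)+U(y-z)$ on $|y-z|\le\ell$, and $g_1(y)$ on $|y-z|\ge R\ell$. By the choice of $R$, these values satisfy the Hölder bound $B$.

Extend them to $[0,1]$ with the same bound by McShane's theorem, and add a constant to make the integral 1. The result $g_0$ differs from $g_1$ by $O((R\ell)^s)$. If $\eta,z$ and then $\ell$ are small, $g_0\in\mathcal G$ and $g_0\ge M-\varepsilon$ on $[z-\ell,z+\ell]$.

Take equally spaced $a_i\in[\ell/3,2\ell/3]$, with spacing a large constant times $b$. Let
$$\mathcal H=\{h_{z+a_i}-h_{z-a_j}:\ |a_i-a_j|\le\sqrt\rho/\log n\}.$$
Then $|\mathcal H|=N^{2-r/2+o(1)}$, and each bump occurs in at most $N^{1-r/2+o(1)}$ members. By Taylor's formula,
$$B(a_i+a_j)^s-\{g_0(z+a_i)-g_0(z-a_j)\}=O((a_i-a_j)^2)=o(\rho).$$
So $g_0+th$ violates one Hölder constraint by at least $2\bar\rho-o(\rho)$. Its distance from $\mathcal G$ is therefore at least $\rho$.

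**Membership in $\mathcal F$.** In all cases, $g_0+th$ is a density for large $n$. Fix $\ell_0>0$ so small that, on intervals of length $\ell_0$, members of $\mathcal G$ have $|\cdot|_r\le\varepsilon L/2$ and at most one bump of $h$ is present. On such intervals,
$$|g_0+th|_r\le\varepsilon L/2+(1+\varepsilon/2)(1-\varepsilon)L\le L.$$
For difference quotients over longer spans, $h$ contributes $O(b^{r-\lceil r\rceil+1})=o(1)$. The first option in (N) leaves enough room for this.

Under the second option, case (B) does not occur, so the bumps stay a fixed distance from both endpoints. For a pair with one point in a bump, $|x-y|$ is bounded away from 1. The quotient of $g_0$ is then at most $B|x-y|^{s-r}$, which stays a fixed amount below $L$. Other pairs are unaffected by $h$. This proves (13).

### 6.2 The testing bound

We use Ingster's truncated second moment method [IS]. Replace $n$ by an independent Poisson sample size with mean $n_1=n+n^{2/3}$. Replace $A_n$ by the event that there are at least $n$ observations and the first $n$ lie in $A_n$. This multiplies all its probabilities by the same factor $1-o(1)$.

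For a signed bump $\varphi$, put
$$\Lambda_\varphi=\prod_i(1+\varphi/g_0)(X_i).$$
Under $g_0$ these variables have mean 1 and are independent for distinct bumps. The likelihood ratio of $g_0+h$ is the product of $\Lambda_\varphi$ over the one or two bumps in $h$.

Under an alternative containing $\varphi$, the variable $\log\Lambda_\varphi$ has variance $O(\log n)$ and mean
$$n_1\int(g_0+\varphi)\log(1+\varphi/g_0)=(1+o(1))\frac n2\int\frac{\varphi^2}{g_0}\le(\kappa+C\varepsilon)\log N,$$
by (1). In case (B) the last bound has the extra factor $\omega_+/\omega$.

Fix $\kappa''>\kappa$. Put $\lambda=N^{\kappa''}$, or $\lambda=N^{\kappa''\omega_+/\omega}$ in case (B). For small $\varepsilon$, Chebyshev's inequality shows that $\Lambda_\varphi\le\lambda$ with probability tending to 1, uniformly under these alternatives. Define
$$\widetilde\Lambda=\frac1{|\mathcal H|}\sum_{h\in\mathcal H}\ \prod_{\varphi\text{ in }h}\Lambda_\varphi1\{\Lambda_\varphi\le\lambda\}.$$
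Cauchy–Schwarz gives
$$\frac1{|\mathcal H|}\sum_hP_{g_0+h}(A_n)\le o(1)+\big(P_{g_0}(A_n)\,\mathbb E_{g_0}\widetilde\Lambda^2\big)^{1/2}. \tag{14}$$

In the expansion of $\mathbb E_{g_0}\widetilde\Lambda^2$, a bump shared by two perturbations contributes a factor at most $\lambda$. An unshared bump contributes at most 1. Hence in cases (A)–(C),
$$\mathbb E_{g_0}\widetilde\Lambda^2\le1+\lambda/|\mathcal H|,$$
and in case (D),
$$\mathbb E_{g_0}\widetilde\Lambda^2\le1+N^{\kappa''-1+o(1)}+N^{2\kappa''-2+r/2+o(1)}.$$
The condition in (D) also implies $\kappa-1<\theta$. So in every case $\mathbb E_{g_0}\widetilde\Lambda^2=O(N^\theta)$, provided $\kappa''$ is close enough to $\kappa$.

The right side of (14) therefore tends to zero. This gives $\min_hP_{g_0+h}(A_n)\to0$ in the original experiment, and proves part 1.

### 6.3 The coverage bound

A narrow band might still locate a bump and cover it. We show that it cannot determine the bump's height accurately enough.

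Apply the preceding result to $A_n=\{|C_n|\ge\rho/\log n\}$, and choose $h=h_n\in\mathcal H$ with $P_{g_0+h}(A_n)\to0$. Fix an integer $Q$ and put
$$f_j=g_0+(1+j/\log n)h,\qquad j=1,\dots,Q.$$
By (13), these densities belong to $\mathcal A_n$ for large $n$. Their pairwise sup-norm distances exceed $\rho/\log n$, so outside $A_n$ the band contains at most one of them. Moreover,
$$n\int\frac{(f_j-g_0-h)^2}{g_0+h}=O(Q^2/\log n)\to0.$$
Thus the laws of the sample under $f_j$ and $g_0+h$ have total variation distance $o(1)$. Consequently,
$$\inf_{\mathcal A_n}P_f(f\in C_n)\le\frac1Q\sum_{j=1}^QP_{g_0+h}(f_j\in C_n)+o(1)\le\frac1Q+o(1).$$
Letting $Q\to\infty$ proves part 2. All the arguments apply unchanged along subsequences. ∎
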